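# Thermodynamics of the Fermi polaron at strong coupling with a provably bounded sign problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo calculations for the Fermi polaron, a single impurity moving in a spin-polarized Fermi gas, have a sign problem. It has been observed to be mild for a few tens of particles in part of the BCS-BEC crossover. We prove that, in a determinant representation, it remains bounded as the particle number grows and the lattice spacing goes to zero. For equal masses in three dimensions, at every temperature $T>0$ and every scattering length, the average sign is at least $e^{-cb}$ with $b=\max\{1,T_F/T,E_b/2T\}$. Here $T_F$ is the Fermi temperature, $E_b$ is the dimer binding energy and $c$ is a universal constant. We construct unbiased estimators that give the impurity free energy and the contact to accuracy $\epsilon$ from $e^{cb}\epsilon^{-2}$ independent samples. They apply directly in infinite volume and on both sides of the polaron-molecule transition. We also prove that, at fixed particle number, the sign of the auxiliary-field method does not vanish in the continuum limit. The results are analytical, and we do not optimize $c$.

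## I. Introduction

An impurity immersed in an ideal Fermi gas is one of the simplest strongly coupled many-body systems. It is realized in spin-imbalanced ultracold gases, where its energy and contact have been measured [1–3].

Its properties depend on $T/T_F$ and on $(k_Fa)^{-1}$, where $k_F$ is the Fermi momentum and $a$ is the scattering length. As the attraction grows, the ground state is expected to change from a dressed polaron to a molecule, with estimates of the critical value of $(k_Fa)^{-1}$ between 0.9 and 1.3 [3,4].

The ground state has been treated variationally [5], by diagrammatic Monte Carlo [6,7] and by sampling the impurity worldline [8]. Work at finite temperature has mostly used approximations [9,10]. Ramachandran, Jensen and Alhassid [11] went beyond these with auxiliary-field Monte Carlo (AFMC) calculations for 7 and 20 majority particles on lattices of up to $13^3$ sites. They found a sign close to one at unitarity for $T>0.1\,T_F$. At $T=0.2\,T_F$ it deteriorated above $(k_Fa)^{-1}\approx0.7$, which kept the transition out of reach. Their evidence that the sign problem is manageable is numerical and is limited to those system sizes.

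Algorithms with proven guarantees are now known for weak interactions [12], for attractive models in a time-reversal-symmetric (spin-balanced) ensemble [13], and for impurities confined to a fixed number of modes [14]. The polaron is strongly coupled, imbalanced and mobile, so it falls in none of these classes. For the zero-range model, Moser and Seiringer proved stability and a bound on the impurity's ground-state energy that is uniform in the particle number [15,16]. Goto recently proved stability for any numbers of particles of both species [17]. These results do not address the sign or the variance of a calculation.

We prove bounds on both that hold uniformly in the particle number and the lattice spacing, at all temperatures and couplings. To our knowledge these are the first such bounds for the polaron. We then use them to obtain the free energy and the contact with a guaranteed statistical error.

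Several ingredients come from earlier work. The determinant expansion is that of Ref. [18], which was applied to small imbalance in Ref. [19]. Comparing an imbalanced system with balanced ones by the Cauchy-Schwarz inequality is an idea from QCD and nuclear inequalities [20], also used in Ref. [17]. We localize the kinetic energy as in Ref. [16], and coarse-grain paths as is done for directed polymers [21]. The new step is to compare the polaron with a balanced gas that interacts only in a narrow tube around the impurity's path, and to design a sampler around this comparison.

## II. Finite-temperature canonical-ensemble Monte Carlo

We set $\hbar=2m=k_B=1$ and take the lattice spacing $\delta x$ as the unit of length. We place $N\ge1$ spin-up fermions and one spin-down fermion on a periodic lattice of $L^3$ sites, with $L$ odd:

$$
H=H_0-U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad
\frac1U=w-\frac1{8\pi a},\qquad
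w=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3\,2\varepsilon_k}. \tag{1}
$$

Here $H_0$ is the second quantization of a one-body operator $h$ with dispersion $\varepsilon_k$. We use the nearest-neighbor dispersion $\varepsilon_k=\sum_{\nu=1}^32(1-\cos k_\nu)$. Theorem 1 also covers the dispersion $\varepsilon_k=k^2$ of Ref. [11]. Both are standard regularizations of the zero-range model.

With $k_F=(6\pi^2N/L^3)^{1/3}$, $T_F=k_F^2$ and $\beta=1/T$, define

$$
K=\max\{k_F,\sqrt T,1/a\},\qquad b=\beta K^2=\max\{1,T_F/T,E_b/2T\}, \tag{2}
$$

where $E_b=2/a^2$ for $a>0$ and $E_b=0$ otherwise. The continuum limit is $K\to0$ at fixed $T/T_F$ and $k_Fa$, so it leaves $b$ unchanged. We assume only that

$$
2N\le L^3,\qquad K\le4,\qquad 1/a\le4\pi w. \tag{3}
$$

For given physical parameters, these conditions hold on every sufficiently fine lattice. Note that $KL\ge1$ and $b\ge1$. The letter $c$ denotes a positive constant that is independent of $N,L,T,a$ and may change from line to line. Constants with subscripts are fixed.

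The majority may also be treated grand-canonically at chemical potential $\mu$. We then replace $k_F$ in Eq. (2) by $\max(\mu,0)^{1/2}$, and the condition on $N$ by $KL\ge1$. Lemma 1, Theorem 2 and Sec. IV hold in both ensembles.

### A. Expansion in interaction vertices

Let $Z_{N,N'}$ be the partition function of $N$ spin-up and $N'$ spin-down particles, and $Z_N$ that of $N$ free spinless fermions. The impurity free energy $\Delta F$ is defined by

$$
R=e^{-\beta\Delta F}=\frac{Z_{N,1}}{Z_NZ_1}\ge1, \tag{4}
$$

where the inequality follows from $H\le H_0$.

A term of order $n$ in the Dyson series has $n$ vertices $(y_i,\tau_i)$ on the lattice and the imaginary-time circle. The majority contributes the real number

$$
D=\big\langle \mathcal T\,n_{y_1\uparrow}(\tau_1)\cdots n_{y_n\uparrow}(\tau_n)\big\rangle_0, \tag{5}
$$

a time-ordered average in the ideal gas. The impurity contributes a closed product of heat kernels $p_t(x)=\langle x|e^{-th}|0\rangle\ge0$, and $Z_1=L^3p_\beta(0)$.

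In the grand-canonical ensemble, $D=\det[G(y_i-y_j,\tau_i-\tau_j)]$ with

$$
G(y,\tau)=\frac1{L^3}\sum_k e^{ik\cdot y-\tau(\varepsilon_k-\mu)}\left[\frac1{e^{\beta(\varepsilon_k-\mu)}+1}-\mathbb 1_{\tau>0}\right]. \tag{6}
$$

The canonical $D$ follows by an exact Fourier projection over $L^3+1$ complex fugacities, as in Ref. [11].

We cut the time circle at the longest gap between vertices, and translate the vertex after that gap to the origin. This gives a *chain* $\chi$ of increments $(x_i,t_i)$, $i=1,\dots,n-1$, with $t_i>0$ and $x_i\in\{-\frac{L-1}2,\dots,\frac{L-1}2\}^3$. Its vertices are $y_i=\sum_{j<i}x_j\in\mathbb Z^3$ and $\tau_i=\sum_{j<i}t_j$. The closing gap is $u=\beta-\tau_n$. We call the chain *admissible* if $u$ exceeds every $t_i$.

Summing over the position and time of the first vertex gives a factor $\beta L^3$. Therefore

$$
R=1+\int\omega(\chi)\,d\chi,\qquad
\omega(\chi)=\beta U^nD(\chi)\frac{p_u(y_n)}{p_\beta(0)}\prod_{i=1}^{n-1}p_{t_i}(x_i), \tag{7}
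$$

with $\omega=0$ for inadmissible chains. The integral includes the sums over $n\ge1$ and over the $x_i$. Hölder's inequality gives $|D|\le1$, so the series converges absolutely.

### B. Sampling the chains

Set $\ell=\lceil1/K\rceil$, $\lambda=\lambda_0K$ and $\eta=c_0UK/4$. For each of the six unit lattice vectors $e$, define

$$
\kappa_e(x,t)=U(1+\eta)\,p_t(x)^2\exp\!\big[\lambda\,e\cdot x+(K^2t)^{3/4}-AK^2t\big]. \tag{8}
$$

The universal constants $c_0$, $\lambda_0$ and $A$ are fixed, in this order, in Eq. (A4), in the proof of Theorem 2, and at the end of Appendix A. The factor $Up_t^2$ is one rung of the two-body ladder. The exponential factor gives extra weight to the rare chains that would otherwise dominate the variance.

Write the total mass of $\kappa_e$ as $1-q_0$. By cubic symmetry it does not depend on $e$. Appendix A shows that

$$
\eta<\tfrac12,\qquad q_0\ge\eta,\qquad q_0\ge K/c. \tag{9}
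$$

A chain is generated as follows.

1. Start with one vertex at the origin and call it the *anchor*. Draw $e$ uniformly.
2. Stop with probability $q_0$. Otherwise append an increment drawn from $\kappa_e/(1-q_0)$.
3. If the new vertex is at distance at least $\ell$ from the anchor in the maximum norm $|\cdot|$, make it the anchor and draw a new $e$. Return to step 2.

Suppose the chain has $m$ anchors. Let $\Delta_r$ be the displacement from anchor $r$ to anchor $r+1$, and let $\Delta_m$ be that from the last anchor to the last vertex. The anchors are determined by the chain. Averaging over the directions therefore gives the probability density

$$
q(\chi)=q_0\,\Phi(\chi)\prod_{i=1}^{n-1}\kappa_0(x_i,t_i),\qquad
\Phi=\prod_{r=1}^m\frac13\sum_{\nu=1}^3\cosh(\lambda\Delta_{r,\nu}), \tag{10}
$$

where $\kappa_0$ is Eq. (8) with $e=0$. Since $q>0$, the estimator

$$
X=\omega(\chi)/q(\chi) \tag{11}
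$$

has mean $\mathbb E X=R-1$. Successive samples are independent, and time is not discretized.

## III. Monte Carlo sign function

The average sign of expansion (7) is $R/(1+\int|\omega|)$. The bound $|D|\le1$ shows that it is at least $e^{-\beta U}$. This is useless in the continuum limit, where $\beta U$ diverges as $\delta x^{-2}$.

We instead use the fact that $U^nD^2$ is the weight of a spin-balanced gas. For a set of sites $S$, let $H[S]$ be the Hamiltonian with the interaction restricted to $S$, and let $Z_{N,N}[S]$ be its partition function. The following lemma is proved in Appendix B.

**Lemma 1.** *There is a universal constant $c_1$ such that, if $S$ is a union of $m\ge1$ cubes of side $3\ell$,*

$$
Z_{N,N}[S]\le Z_N^2\,e^{c_1bm}. \tag{12}
$$

*If $S$ is the whole lattice, Eq. (12) holds for either dispersion with $m=(KL)^3$. Both statements remain true if $N$ is decreased at fixed $K$.*

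We first apply it to the method of Ref. [11].

**Theorem 1.** *For either dispersion, the average sign of canonical AFMC with time step $\Delta\beta$ satisfies*

$$
\liminf_{\Delta\beta\to0}\langle\mathrm{sgn}\rangle_{\rm AFMC}\ge\exp\!\big[-6\pi^2c_1Nb\,(K/k_F)^3\big]. \tag{13}
$$

*Proof.* Let $f_N(\sigma)$ be the $N$-particle trace of the one-body propagator in the auxiliary field $\sigma$. It is real and is the same function for both spins. Let an overbar denote the average over the positive field measure. Then $\overline{f_Nf_{N'}}\to Z_{N,N'}$ as $\Delta\beta\to0$, and the sign is $\overline{f_Nf_1}\big/\overline{|f_Nf_1|}$. By the Cauchy-Schwarz inequality, its lower limit is at least $Z_{N,1}/\sqrt{Z_{N,N}Z_{1,1}}$. Now use Eq. (4), Lemma 1 and $(k_FL)^3=6\pi^2N$. ∎

The bound (13) does not depend on $L$ at fixed $N$, $T/T_F$ and $k_Fa$. The sign observed in Ref. [11] thus cannot tend to zero on finer lattices. However, the bound decays exponentially with $N$. Our main result removes this dependence.

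**Theorem 2.** *There is a universal constant $c$ such that, under conditions (3),*

$$
\mathbb E\big[(1+\eta)^{n-1}X^2\big]\le e^{cb}. \tag{14}
$$

*In particular, the average sign of expansion (7) is at least $e^{-cb}$ for every particle number and lattice spacing.*

*Proof.* The last statement follows from Eq. (14), since $R\ge1$ and $\int|\omega|=\mathbb E|X|$. We prove Eq. (14) in three steps.

*Reduction to the balanced gas.* For an admissible chain, Eqs. (7), (8) and (10) give

$$
(1+\eta)^{n-1}\frac{\omega^2}{q}
=\frac{\beta^2U}{q_0}\,\frac{U^nD^2}{\Phi}
\left[\frac{p_u(y_n)}{p_\beta(0)}\right]^2
e^{AK^2\tau_n-\sum_i(K^2t_i)^{3/4}}. \tag{15}
$$

The impurity propagators between consecutive vertices have cancelled. By Eq. (9), $U/q_0\le c/K$.

Put $v=K^2u$. We have $p_u(y_n)\le p_u(0)$, and $p_\beta(0)$ is at least its infinite-lattice value. Equations (A1) and (A2), with $\beta\ge1/16$, then bound the squared ratio in Eq. (15) by $cb^3(1+v^{-3})$.

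Since $u$ is the longest gap,

$$
\sum_i(K^2t_i)^{3/4}\ge(b-v)\,v^{-1/4}.
$$

For $v\le1/2$ this is at least $v^{-1/4}/2$, and $v^{-3}\exp(-v^{-1/4}/2)$ is bounded. For $v>1/2$, $v^{-3}$ is itself bounded. Hence

$$
\mathbb E\big[(1+\eta)^{n-1}X^2\big]\le\frac{c\,\beta^2b^3e^{Ab}}{K}\,\mathcal J,\qquad
\mathcal J=\int_{\rm admissible}\frac{U^nD^2}{\Phi}\,d\chi. \tag{16}
$$

*The weight of one tube.* Divide imaginary time into $M=\lceil b\rceil$ equal slices. Translate the chain so that its first vertex lies anywhere in $\{0,\dots,\ell-1\}^3\times[0,\beta/M)$. This does not change $D$ or $\Phi$. Summing over the translations multiplies $\mathcal J$ by $\ell^3\beta/M$.

Now reduce positions modulo $L$ and times modulo $\beta$. The resulting map from translated chains to vertex configurations preserves the measure. It is also one-to-one, because the longest gap identifies the first vertex, $\ell\le L$, and each increment has a unique centered representative.

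Label each translated chain, before this reduction, by the following data:

- the number $m$ of anchors;
- the points $z_r\in\mathbb Z^3$ such that anchor $r$ lies in $\ell z_r+[0,\ell)^3$, with $z_1=0$;
- the indices $0=j_1\le\dots\le j_m\le M$ of the slices that contain the anchors.

Set $j_{m+1}=M$. Consider the vertices from anchor $r$ up to, but not including, anchor $r+1$ (or to the end of the chain if $r=m$). They lie in the cube $\ell z_r+[-\ell,2\ell)^3$ and in slices $j_r,\dots,j_{r+1}$. Assign this cube to each of these slices, identifying slice $M$ with slice $0$. The total number of assignments is $\sum_r(j_{r+1}-j_r+1)=M+m$.

Let $S_j$ be the union of the cubes assigned to slice $j$, projected onto the periodic lattice. The sets $S_j$ form the *tube* of the label.

Since $U^nD^2\ge0$, its integral over chains with a given label is at most its integral over all vertex configurations inside the tube. The latter is the Dyson series of a balanced gas with a time-dependent interaction region. Hölder's inequality for traces and Lemma 1 bound it by

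$$
\frac1{Z_N^2}\,\mathrm{Tr}_{N,N}\prod_{j=0}^{M-1}e^{-\beta H[S_j]/M}
\le\prod_{j=0}^{M-1}\left(\frac{Z_{N,N}[S_j]}{Z_N^2}\right)^{1/M}
\le e^{c_1(M+m)}, \tag{17}
$$

where we used $b\le M$.

*The sum over tubes.* For $r<m$ we have $|\Delta_r|\ge\ell$ and $|z_{r+1}-z_r|\le1+|\Delta_r|/\ell$. Thus $1+|z_{r+1}-z_r|\le3|\Delta_r|/\ell$. The $r$-th factor of $\Phi$ is at least $e^{\lambda|\Delta_r|}/6$, the last factor is at least one, and $\lambda\ell\ge\lambda_0$. Therefore

$$
\frac1\Phi\le\prod_{r<m}6\,e^{-\lambda_0(1+|z_{r+1}-z_r|)/3}. \tag{18}
$$

Fix $\lambda_0$ so large that

$$
12\,e^{c_1}\sum_{z\in\mathbb Z^3}e^{-\lambda_0(1+|z|)/3}\le\tfrac12 .
$$

There are $\binom{M+m-1}{m-1}\le2^{M+m-1}$ choices of the $j_r$. Summing the product of Eqs. (17) and (18) over all labels gives

$$
\frac{\ell^3\beta}{M}\,\mathcal J\le e^{c_1}(2e^{c_1})^M\sum_{m\ge1}2^{-(m-1)}. \tag{19}
$$

Since $M\le2b$ and $\ell\ge1/K$, this yields $\mathcal J\le K^5e^{cb}$. The dimensional factors in Eq. (16) combine into $\beta^2K^4=b^2$, and Eq. (14) follows. ∎

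## IV. Results

### A. Free energy

Generate $\mathcal N$ independent chains, and let $\hat R$ be one plus the sample mean of $X$. By Theorem 2 and Chebyshev's inequality, with probability at least 0.95,

$$
|\hat R-R|\le\delta,\qquad \delta=(20\,e^{cb}/\mathcal N)^{1/2}. \tag{20}
$$

Because $R\ge1$, the estimate $-T\ln\hat R$ then differs from $\Delta F$ by at most $2\delta T$, provided that $\delta\le1/2$.

Theorem 2 also gives $R\le1+e^{cb/2}$, and hence $-cK^2\le\Delta F\le0$. This is a positive-temperature lattice counterpart of the ground-state bound of Ref. [16].

### B. Contact

In our units, Tan's contact [22] is $C=2\pi\,\partial\Delta F/\partial(-1/a)$ at fixed temperature. The weight $\omega$ depends on $a$ only through $U^n$, and $\partial U/\partial(1/a)=U^2/8\pi$. Thus

$$
C=\frac{\mathbb E\,Y}{R},\qquad Y=\frac{Un}{4\beta}X. \tag{21}
$$

The order $n$ diverges in the continuum limit, but the factor $(1+\eta)^{n-1}$ in Eq. (14) controls it. Indeed $Un/4\beta=K\eta n/(c_0b)$, and $(\eta n)^2\le c(1+\eta)^{n-1}$ for $\eta<1/2$. Therefore

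$$
\mathbb E\,Y^2\le K^2e^{cb}. \tag{22}
$$

With probability at least 0.95, the sample mean $\hat Y$ is within $\delta K$ of $\mathbb EY$. If Eq. (20) also holds and $\delta\le1/2$, then $|\hat Y/\hat R-C|\le2\delta(K+C)$. Equation (22) also shows that $C\le Ke^{cb/2}$. Enlarging $c$ gives the following statement.

**Corollary.** *For $0<\epsilon<1$, a number $\mathcal N=\lceil e^{cb}\epsilon^{-2}\rceil$ of independent chains determines $\Delta F$ to within $\epsilon T$ and $C$ to within $\epsilon K$, with probability at least 0.9.*

No assumption about the ground state has been made. For $T\le T_F$ and $(k_Fa)^{-1}\le1.3$ we have $b\le1.7\,T_F/T$. The exponent in the guarantee thus grows by at most a factor 1.7 between unitarity and the upper estimate of the polaron-molecule transition.

### C. Thermodynamic limit and cost

In the grand-canonical ensemble we can set $L=\infty$ in the algorithm. As $L\to\infty$ at fixed $\mu,T,a$, the functions $p_t$ and $G$ converge pointwise. The probability $q_0$ converges by dominated convergence, using the bounds in Appendix A. Hence $q$, $X$ and $Y$ converge pointwise.

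By Scheffé's lemma, $q$ also converges in total variation. The uniform bounds (14) and (22) then imply that $\mathbb EX$ and $\mathbb EY$ converge to their infinite-lattice values. The bounds themselves pass to the limit by Fatou's lemma. Thus $\Delta F$ and $C$ have thermodynamic limits, and the Corollary applies to them without any extrapolation in $N$.

To state the cost, we count as one operation an evaluation of $p_t$ or $G$, or a draw from an explicit one-dimensional distribution. An increment requires four such draws, because the components of $x$ are independent for given $t$. The order $n$ is geometrically distributed with mean $1/q_0\le c/K$, and the determinant takes $O(n^3)$ operations. Restoring the lattice spacing, the expected total cost in infinite volume is

$$
O\!\big(e^{cb}\,\epsilon^{-2}\,(K\delta x)^{-3}\big). \tag{23}
$$

In the canonical ensemble, the particle-number projection adds a factor polynomial in $L$.

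## V. Conclusion and Outlook

We proved that the sign problem of the equal-mass Fermi polaron is bounded uniformly in the thermodynamic and continuum limits, at every positive temperature and every scattering length. The proof provides an explicit Monte Carlo method for the free energy and the contact, whose cost at fixed $b$ is polynomial in the inverse accuracy and the inverse lattice spacing. This replaces the numerical evidence for small systems in Ref. [11] by a guarantee for all system sizes that extends through the polaron-molecule region.

The result has several limitations. The constant $c$ is large as derived, and we have not implemented the method, so we do not claim that it is faster than AFMC at any particular parameters. The cost bound grows exponentially with $T_F/T$ and $E_b/T$. We control the statistical error on each lattice, but we do not bound the discretization error, so an extrapolation in $\delta x$ is still needed. We also do not treat the thermal energy gap computed in Ref. [11].

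A natural next step is to optimize the kernel (8) numerically. The estimator remains unbiased for any positive choice of $q$.

## Appendix A: Two-body estimates

*Heat kernel.* Both dispersions satisfy $4k^2/\pi^2\le\varepsilon_k\le k^2$. The infinite-lattice kernel therefore obeys

$$
c^{-1}(1+t)^{-3/2}\le p^\infty_t(0)\le c\,t^{-3/2}. \tag{A1}
$$

It is the cube of the average of a periodic function $e^{-t\varepsilon(k)}$ of one variable, and $p_t(0)$ is the cube of the corresponding $L$-point Riemann sum. This function has total variation at most 2, and its derivative has total variation at most $c\sqrt t$. The error of the Riemann sum is thus at most $c\min(L^{-1},\sqrt t\,L^{-2})$. Cubing and using $1/L\le K$ gives

$$
p_t(0)\le p_t^\infty(0)+c(K^2t^{-1/2}+K^3)\le c\,(t^{-3/2}+K^3). \tag{A2}
$$

It follows that, for $\nu\in\{3/4,1\}$ and $\alpha\ge1$,

$$
\int_0^\infty(K^2t)^\nu e^{-\alpha K^2t}p_t(0)\,dt\le cK\alpha^{-1/4}. \tag{A3}
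$$

*Pair propagator.* Let $I(E)=L^{-3}\sum_k(2\varepsilon_k+E)^{-1}=\int_0^\infty e^{-Et}p_{2t}(0)\,dt$. We claim that, with $c_0=w/32$ and for all $\alpha$ above a universal threshold,

$$
I(\alpha K^2)\le\min(w,1/U)-c_0K. \tag{A4}
$$

Define $J(E)=\int_0^\infty(1-e^{-Et})p^\infty_{2t}(0)\,dt$, which increases to $w$. Equation (A2) gives

$$
I(\alpha K^2)\le w-J(\alpha K^2)+cK\alpha^{-1/2}.
$$

By Eqs. (1)–(3), $\min(w,1/U)=w-g$ with $0\le g\le\min(K,w/2)$. Choose $E_*$ such that $J(E_*)=3w/4$.

If $\alpha K^2\ge E_*$, then $J(\alpha K^2)-g\ge w/4\ge2c_0K$. If $\alpha K^2<E_*$, integrating the lower bound (A1) over $t>1/(\alpha K^2)$ gives $J(\alpha K^2)\ge K\sqrt\alpha/c$. For large $\alpha$, again $J(\alpha K^2)-g\ge2c_0K$. Taking $\alpha$ large enough that $c\alpha^{-1/2}\le c_0$ proves Eq. (A4).

*Normalization of the sampler.* For the nearest-neighbor dispersion, $p_t$ is the distribution of a continuous-time random walk reduced modulo $L$. This reduction does not increase the absolute value of any component. Using reflection symmetry and $p_t(x)\le p_t(0)$,

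$$
\begin{aligned}
\sum_xp_t(x)^2e^{\lambda e\cdot x}
&\le p_{2t}(0)+p_t(0)\sum_xp_t(x)\,[\cosh(\lambda e\cdot x)-1]\\
&\le p_{2t}(0)+p_t(0)\big[e^{2t(\cosh\lambda-1)}-1\big].
\end{aligned} \tag{A5}
$$

Since $K\le4$, we have $2(\cosh\lambda-1)\le\lambda_1K^2$, where $\lambda_1$ depends only on $\lambda_0$.

Write the mass of $\kappa_e$ as $(1+\eta)UP$, and put $v=K^2t$. We use $p_{2t}(0)\le p_t(0)$, $e^x-1\le xe^x$ and $v^{3/4}\le1+v$ to obtain

$$
P\le I(AK^2)+\int_0^\infty p_t(0)\,(\lambda_1v+v^{3/4})\,e^{1-(A-\lambda_1-1)v}\,dt .
$$

By Eqs. (A3) and (A4), we can fix $A$ so large that $P\le\min(w,1/U)-c_0K/2$.

Then $0<UP\le1-2\eta$. This gives $\eta<1/2$ and $q_0\ge1-(1+\eta)(1-2\eta)\ge\eta$. If $U\ge1/(3w)$, then $q_0\ge\eta\ge K/c$. Otherwise $UP\le1/3$, and $q_0\ge1/2\ge K/8$. This proves Eq. (9).

## Appendix B: Local free-energy bound

We now prove Lemma 1. We write $d\Gamma(d)$ for the second quantization of a one-body operator $d$, summed over both spins.

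*Pair inequality.* We first show that, if $d$ is positive definite and $U\,d^{-1}(x,x)\le2$ for all $x\in S$, then

$$
U\sum_{x\in S}n_{x\uparrow}n_{x\downarrow}\le d\Gamma(d). \tag{B1}
$$

For the whole lattice and $d=h+\text{const}$, this is the stability bound of Goto [17, Prop. 2.1], proved there by spin-reflection positivity. We need general $d$ and give a direct proof.

Let $\Psi$ be a normalized state, and let $\psi_s(f)$ annihilate a particle of spin $s$ in orbital $f$. This operator is antilinear in $f$ and has norm $\|f\|$. The one-body density matrices satisfy $\|\psi_s(f)\Psi\|=\|\gamma_s^{1/2}f\|$. We may take them to be invertible, by adding a small multiple of the identity and removing it at the end, since we use only the resulting upper bound on $\|\psi_s(f)\Psi\|$.

The vector

$$
\Psi(z)=\psi_\uparrow\big(\gamma_\uparrow^{1/4-\bar z/2}\delta_x\big)\,
\psi_\downarrow\big(\gamma_\downarrow^{\bar z/2-1/4}\delta_x\big)\,\Psi
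$$

is analytic in $z$ and bounded on the strip $0\le\mathrm{Re}\,z\le1$. On $\mathrm{Re}\,z=0$, bound $\psi_\uparrow$ by its operator norm and let $\psi_\downarrow$ act on $\Psi$. On $\mathrm{Re}\,z=1$, anticommute the two operators and exchange their roles. In both cases

$$
\|\Psi(z)\|\le\|\gamma_\uparrow^{1/4}\delta_x\|\,\|\gamma_\downarrow^{1/4}\delta_x\|.
$$

The three-lines theorem gives the same bound at $z=1/2$. With $W_s=\gamma_s^{1/2}$, this reads

$$
\langle n_{x\uparrow}n_{x\downarrow}\rangle\le W_\uparrow(x,x)\,W_\downarrow(x,x)\le\tfrac12\sum_sW_s(x,x)^2 .
$$

By the Cauchy-Schwarz inequality, $W_s(x,x)^2\le d^{-1}(x,x)\,(W_s\,d\,W_s)(x,x)$. Multiplying by $U$ and summing over $S$ gives at most $\sum_s\mathrm{Tr}(d\gamma_s)=\langle d\Gamma(d)\rangle$. This proves Eq. (B1).

*Choice of $d$.* We leave part of the kinetic energy unused, in order to control the entropy later. Let

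$$
d_0=h-K^{3/2}h^{1/4}+BK^2,\qquad B\ge3.
$$

With $y=\varepsilon_k/K^2+B$, its eigenvalues are at least $K^2(y-y^{1/4})>0$. Also $(y-y^{1/4})^{-1}\le y^{-1}+2y^{-7/4}$. Writing $y^{-7/4}$ as a Laplace integral and using Eqs. (A3) and (A4), we find

$$
\tfrac12d_0^{-1}(x,x)\le I(2BK^2)+cKB^{-1/4}\le1/U \tag{B2}
$$

for a sufficiently large universal $B$.

*Localization.* Let $\rho(x)$ be the lattice distance from $x$ to $S$. Put $\theta=\operatorname{sech}(K\rho)$ and $\bar\theta=\tanh(K\rho)$, so that $\theta^2+\bar\theta^2=1$. Since $\theta>0$ everywhere and $\theta=1$ on $S$, the operator $d=\theta d_0\theta$ satisfies the hypothesis of Eq. (B1). Hence $H[S]\ge d\Gamma(h-\theta d_0\theta)$.

The matrix $\theta h\theta+\bar\theta h\bar\theta-h$ has nonzero entries only between neighboring sites $x,x'$. These entries are

$$
\tfrac12\big[(\theta_x-\theta_{x'})^2+(\bar\theta_x-\bar\theta_{x'})^2\big]\le\tfrac12K^2e^{2K}\theta_x^2,
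$$

because the curve $r\mapsto(\operatorname{sech}r,\tanh r)$ has speed $\operatorname{sech}r$. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. This matrix is therefore at most $cK^2\theta^2$, and

$$
H[S]\ge d\Gamma(\tilde h),\qquad
\tilde h=\bar\theta h\bar\theta+\theta h_1\theta,\qquad
h_1=K^{3/2}h^{1/4}-B_1K^2, \tag{B3}
$$

with $B_1$ universal. Since $K\ell\le5$ and $\theta$ decays exponentially away from the cubes, $\mathrm{Tr}\,\theta^2\le cmK^{-3}$.

If $S$ is the whole lattice, then $\theta=1$ and no localization is needed. Equation (B3) then holds for either dispersion, with $\mathrm{Tr}\,\theta^2=mK^{-3}$ and $m=(KL)^3$.

*Comparison of spectra.* Write $x_+=\max(x,0)$. For a projector $\Pi$ and real $E$,

$$
\mathrm{Tr}\,\Pi(E-\tilde h)=\mathrm{Tr}\,\bar\theta\Pi\bar\theta\,(E-h)+\mathrm{Tr}\,\theta\Pi\theta\,(E-h_1).
$$

Now $0\le\bar\theta\Pi\bar\theta\le1$, $0\le\theta\Pi\theta\le\theta^2$, and $h_1$ is translation invariant. Maximizing over $\Pi$ gives

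$$
\mathrm{Tr}(E-\tilde h)_+\le\mathrm{Tr}(E-h)_++\frac{\mathrm{Tr}\,\theta^2}{L^3}\,\mathrm{Tr}(E-h_1)_+. \tag{B4}
$$

Round each eigenvalue of $h_1$ down to the nearest level $\xi_j=(j-B_1)K^2$, $j=0,1,\dots$. Those rounded to $\xi_j$ have $\varepsilon_k<(j+1)^4K^2$. Since $KL\ge1$, there are at most $c(KL)^3(j+1)^6$ of them.

The last term in Eq. (B4) is thus at most $\mathrm{Tr}(E-\xi)_+$, where $\xi$ is a diagonal matrix with eigenvalues $\xi_j$ and integer multiplicities $g_j\le cm(j+1)^6$.

The sum of the $r$ lowest eigenvalues of a Hermitian matrix $Q$ equals $\max_E[rE-\mathrm{Tr}(E-Q)_+]$. For every $r\le L^3$, this sum is therefore at least as large for $\tilde h$ as for $h\oplus\xi$. A symmetric, convex, decreasing function of the eigenvalues reverses such an ordering (weak majorization [23]). The free partition function $Z_N$ is such a function, and it increases when levels are added. Together with Eq. (B3) and the min-max principle, this gives

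$$
Z_{N,N}[S]^{1/2}\le Z_N(\tilde h)\le Z_N(h\oplus\xi)=\sum_{r=0}^NZ_{N-r}\,Z_r(\xi). \tag{B5}
$$

*Removing the extra levels.* Define $\mu_N$ by $e^{\beta\mu_N}=Z_{N-1}/Z_N$. Newton's inequalities for elementary symmetric polynomials show that $Z_N$ is log-concave in $N$. Hence $Z_{N-r}\le Z_Ne^{r\beta\mu_N}$.

Let $\varepsilon_*$ be the $(2N-1)$-th lowest level of $h$. Counting momenta gives $\varepsilon_*\le ck_F^2$. Every configuration of $N-1$ particles leaves at least $N$ of these lowest levels empty. Adding one particle in all possible ways therefore gives $NZ_N\ge Ne^{-\beta\varepsilon_*}Z_{N-1}$. Thus $\mu_N\le cK^2$, and

$$
\ln\frac{Z_N(h\oplus\xi)}{Z_N}\le\sum_jg_j\ln\!\big(1+e^{\beta(\mu_N-\xi_j)}\big)
\le cm\sum_{j\ge0}(j+1)^6\ln\!\big(1+e^{b(c-j)}\big)\le c\,mb. \tag{B6}
$$

The last step uses $b\ge1$. Equations (B5) and (B6) prove Eq. (12). The particle number entered only through $k_F\le K$ and $2N\le L^3$, so it may be decreased at fixed $K$.

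In the grand-canonical ensemble, Eq. (B3) holds in every sector. We multiply $Z_N(\tilde h)\le Z_N(h\oplus\xi)$ by $e^{\beta\mu N}$ and sum over $N$. The result factorizes, and Eq. (B6) follows with $\mu\le K^2$ in place of $\mu_N$. ∎
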